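\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title[Holomorphic radius and almost K\"ahler-Ricci solitons]
{The holomorphic radius and limits of almost K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elliptic proof of a theorem of F. Wang and X. Zhu: a Fano
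manifold whose modified K-energy is bounded below carries weak almost
K\"ahler-Ricci solitons that converge, in the Gromov-Hausdorff topology, to a
K\"ahler-Ricci soliton whose singular set has complex codimension at least 2.
The main step is a lower bound for the size of holomorphic charts in which the
metric is uniformly equivalent to the Euclidean one.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In \cite{WZ1}, Wang and Zhu extended the Cheeger-Colding theory to
Bakry-\'Emery geometry and applied it to the metrics $g^s$ $(s<1)$ on the
continuity path for K\"ahler-Ricci solitons. When the modified K-energy is
bounded below, they found that the limits of $g^s$ as $s\to1$ have singular
sets of complex codimension at least 2. In \cite{WZ2} they showed that the
regular part of the limit is a smooth K\"ahler-Ricci soliton. The present paper
gives a simpler proof of both statements.

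The difficulty is that no upper bound on the Ricci curvature of $g^s$ is
available, so Anderson's theorem on the harmonic radius \cite{An} does not
apply. Following Tian and Wang \cite{TW}, the proof in \cite{WZ2} smooths the
metrics by the K\"ahler-Ricci flow. It needs a new pseudolocality theorem and
estimates for the Ricci curvature, the distance and the vector field along the
flow. A second route is due to Chen, Donaldson and Sun \cite[Section 2]{CDS},
and was adapted to the continuity path and to solitons in \cite{Sz}, \cite{DS}.
It builds holomorphic charts from global sections, by an induction which
controls the Minkowski content of a bad set and the holonomy around it. Liu and
Sz\'ekelyhidi \cite{LS} later obtained holomorphic charts from a lower Ricci
bound alone, but their construction again rests on pseudolocality.

Our proof uses no flow, no global sections and no bad set. It starts from the
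fact that $g^s$ satisfies the soliton equation up to $\ddb$ of a function which
tends to zero \emph{uniformly}, and it has two ingredients. First, in a
holomorphic chart where the metric is uniformly equivalent to the Euclidean
one, the lower Ricci bound makes the inverse metric a subsolution, while the
equation makes its determinant almost Lipschitz. These two properties are all
that the Evans-Krylov argument needs, so the metrics are precompact in $C^0$.
Second, this compactness is enough to run Anderson's blow-up argument on the
size of such charts, a quantity which involves no derivative of the metric.

We thus recover the main theorem of \cite{WZ2}.

\begin{theo}\label{main}
Let $(M,J)$ be an $n$-dimensional Fano manifold whose modified K-energy is
bounded below. Then $(M,J)$ carries a sequence of weak almost K\"ahler-Ricci
solitons which converges in the Gromov-Hausdorff topology to a compact length
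space $Y$ with the following properties.

i) The regular set $\mathcal R$ of $Y$ is open. It carries a complex
structure, a holomorphic vector field $X_\infty$ and a smooth K\"ahler metric
$g_\infty$, which locally induces the distance of $Y$, such that
$$\Ric(\omega_\infty)=\omega_\infty+L_{X_\infty}\omega_\infty .$$

ii) The singular set $\mathcal S=Y\setminus\mathcal R$ has Hausdorff dimension
at most $2n-4$, that is, complex codimension at least 2.
\end{theo}

The proof applies to a subsequence of any sequence $g^{s_i}$ with $s_i\to1$.
It also shows that these metrics themselves converge in $C^0$ on compact
subsets of $\mathcal R$.

The devices we use are classical. The oscillation argument follows
\cite[Section 17.4]{GT}, and the blow-up follows \cite{An}. The idea of deriving
smoothness from holomorphic charts and a result of Evans-Krylov type is in
\cite{CDS}. The exclusion of cone angles by holonomy around slices goes back to
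Cheeger, Colding and Tian \cite{CCT}. What appears to be new is the direct
construction of the charts in Theorem \ref{radius}. Besides textbook analysis
and geometry, we quote the volume comparison of \cite{WW}, the basic
Cheeger-Colding theory (Theorem \ref{cc}), and standard estimates on the
continuity path (Proposition \ref{path}). We use no result of \cite{WZ2}, nor
the codimension theorem of \cite{WZ1}.

Section 1 contains the estimate in a single chart, and Section 2 the lower bound
for the size of the charts. In Section 3 we describe the limit spaces. In
Section 4 we turn to the continuity path and prove Theorem \ref{main}.

\section{A H\"older estimate in holomorphic coordinates}

In this section we prove a local compactness result. Throughout, $n$ is the
complex dimension and $\omega=\sqrt{-1}\,g_{a\bar b}\,dz^a\wedge d\bar z^b$ is
the K\"ahler form of $g$. We write $g_E$ for the Euclidean metric on $\CC^n$,
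$\BB_r$ for the ball of radius $r$ about $0$, and $c_n$ for the volume of
$\BB_1$.

\begin{defi}\label{def}
A K\"ahler metric $g$ is an $(A,\epsilon)$-soliton if there are smooth real
functions $\theta,\zeta$ and a constant $\lambda\in[0,1]$ such that
\begin{align*}
&i)~\nabla\theta\text{ is the real part of a holomorphic vector field, and }
|\nabla\theta|\le A;\\
&ii)~\Ric(g)-\hess\theta\ge0;\\
&iii)~\Ric(\omega)=\lambda\omega+\ddb(\theta+\zeta),\text{ and }
|\zeta|\le\epsilon .
\end{align*}
\end{defi}

For $\epsilon=0$ this is a K\"ahler-Ricci soliton with constant $\lambda$.
Replacing $g$ by $r^{-2}g$, where $r\le1$, replaces $A$ by $rA$ and $\lambda$ by
$r^2\lambda$, and leaves $\theta$, $\zeta$, $\epsilon$ unchanged. In holomorphic
coordinates, iii) reads
\begin{align}\label{psi}
\ddb\psi=-\lambda\omega,\quad\text{where }
\psi=\log\det(g_{a\bar b})+\theta+\zeta .
\end{align}
The functions $e^\psi$ define a Hermitian metric $H$ on the anticanonical
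bundle, whose curvature form is $\lambda\omega$.

\begin{lem}\label{holder}
Let $g$ be an $(A,\epsilon)$-soliton on $\BB_r$, with $\epsilon\le1$ and
\begin{align}\label{equiv}
\tfrac14g_E\le g\le4g_E .
\end{align}
For every compact $K\subset\BB_r$ there are $\alpha\in(0,1)$ and $C$, depending
only on $n,A,r,K$, such that
$$|g(x)-g(y)|\le C(|x-y|^\alpha+\epsilon),\quad\forall~x,y\in K.$$
\end{lem}

\begin{proof}
We work on a fixed closed ball in $\BB_r$ whose interior contains $K$, and we
normalize $\theta(0)=0$. Then $\psi$ is bounded on $\BB_r$, and by (\ref{psi})
so is its Euclidean Laplacian. Hence $\psi$ is locally bounded in $C^{1,1/2}$.
Let $G=(G^{jk})$ be the inverse of the real $2n\times2n$ matrix of $g$. Since
$\log\det G$ equals $-2(\psi-\theta-\zeta)$ up to a constant,
\begin{align}\label{det}
|\log\det G(x)-\log\det G(y)|\le C(|x-y|+\epsilon).
\end{align}

Put $V=\nabla\theta$ and $\mathcal L=\Delta+V$. The real coordinates are
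$g$-harmonic, because $g$ is K\"ahler. Thus
$\mathcal L=G^{jk}\partial_j\partial_k+V^j\partial_j$ is uniformly elliptic with
bounded coefficients. The $V^j$ are bounded pluriharmonic functions, so their
derivatives are locally bounded. For a unit vector $\xi\in\RR^{2n}$, let
$u(x)=\xi\cdot x$ and $w=|\nabla u|^2=G(\xi,\xi)$. Then
$\mathcal Lu=\xi\cdot V$, and the Bochner formula gives
\begin{align}\label{sub}
\tfrac12\mathcal Lw=|\hess u|^2+(\Ric(g)-\hess\theta)(\nabla u,\nabla u)
+\langle\nabla u,\nabla(\xi\cdot V)\rangle\ge-C .
\end{align}

By \cite[Lemma 17.13]{GT}, there are unit vectors $\xi_1,\dots,\xi_N$, depending
only on $n$, such that every symmetric matrix with eigenvalues in $[\frac14,4]$
can be written as $\sum\beta_k\,\xi_k\otimes\xi_k$ with
$C^{-1}\le\beta_k\le C$. In particular the functions $w_k=G(\xi_k,\xi_k)$
determine $G$ linearly. For small Euclidean balls $D_t$ of radius $t$ about a
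point of $K$, put
$$\Omega(t)=\sum_k\osc_{D_t}w_k,\qquad v_k=\sup_{D_{2t}}w_k-w_k .$$
Let $x,y\in D_{2t}$ and write $G(x)^{-1}=\sum\beta_k\,\xi_k\otimes\xi_k$. By the
concavity of $\log\det$ and (\ref{det}),
$$\sum_k\beta_k\big(w_k(x)-w_k(y)\big)\le\log\det G(x)-\log\det G(y)
\le C(t+\epsilon).$$
Keep the $l$-th term on the left, and use $w_k(y)-w_k(x)\le v_k(x)$ in the
others. This gives $w_l(x)-w_l(y)\le C(t+\epsilon+\sum_kv_k(x))$. Taking the
supremum over $y$, adding $v_l(x)$ and summing over $l$, we get
\begin{align}\label{osc}
\Omega(2t)\le C\Big(t+\epsilon+\sum_kv_k(x)\Big),\quad\forall~x\in D_{2t}.
\end{align}

On the other hand, $v_k\ge0$ on $D_{2t}$, and $\mathcal Lv_k\le C$ by
(\ref{sub}). The weak Harnack inequality \cite[Theorem 9.22]{GT} gives a uniform
$p>0$ such that
$$\Big(\frac1{|D_t|}\int_{D_t}v_k^p\Big)^{1/p}\le C\big(\inf_{D_t}v_k+t^2\big)
\le C\big(\Omega(2t)-\Omega(t)+t\big).$$
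Taking the $L^p$-mean of (\ref{osc}) over $D_t$, we obtain
$\Omega(t)\le(1-C^{-1})\Omega(2t)+t+\epsilon$. By iteration,
$\Omega(t)\le C(t^\alpha+\epsilon)$. This proves the estimate for $G$, and hence
for $g$.
\end{proof}

\begin{prop}\label{local}
Let $g^i$ be $(A,\epsilon_i)$-solitons on $\BB_r$ which satisfy (\ref{equiv}).
Suppose that $\epsilon_i\to0$, $\lambda_i\to\lambda$, and $\theta_i(0)$ is
bounded. Then along a subsequence $g^i\to g$ in $C^0_{loc}$ and
$(\theta_i,\psi_i)\to(\theta,\psi)$ in $C^1_{loc}$, where $(g,\theta)$ is a
smooth K\"ahler-Ricci soliton with constant $\lambda$.
\end{prop}

\begin{proof}
Since $\epsilon_i\to0$, Lemma \ref{holder} and the Arzel\`a-Ascoli argument give
a locally uniform limit $g$, which is locally H\"older continuous. By Montel's
theorem the fields $\nabla\theta_i$ subconverge to the real part $V$ of a
holomorphic field, so the $\theta_i$ subconverge in $C^1_{loc}$. The $\psi_i$
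are locally bounded in $C^{1,1/2}$. The limits satisfy, in the sense of
distributions,
$$d\omega=0,\quad d\theta=g(V,\cdot),\quad\ddb\psi=-\lambda\omega,\quad
\log\det(g_{a\bar b})=\psi-\theta .$$
Locally $\omega=\ddb\varphi$. Suppose that $g\in C^{k,\alpha}$ with $k\ge0$. Then
$\varphi\in C^{k+2,\alpha}$ and $\theta,\psi\in C^{k+1,\alpha}$. The Schauder
estimates for difference quotients of $\log\det(\varphi_{a\bar b})=\psi-\theta$
give $g\in C^{k+1,\alpha}$. So $g$ and $\theta$ are smooth, and
$\Ric(\omega)=\lambda\omega+\ddb\theta$.
\end{proof}

\section{Estimate for the holomorphic radius}

In this section we show that almost Euclidean balls contain charts of definite
size to which Proposition \ref{local} applies. From now on the manifolds $M$,
$M_i$ are closed and connected. By i) and ii) in Definition \ref{def}, the
weighted volume comparison of Wei and Wylie \cite{WW} applies. As $\theta$ is
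$A$-Lipschitz, it yields
\begin{align}\label{volume}
\frac{\vol B_x(t)}{t^{2n}}\ge e^{-3Ar}\,\frac{\vol B_x(r)}{r^{2n}},
\quad\forall~0<t\le r .
\end{align}
In particular $\vol B_x(r)\le e^{3Ar}c_nr^{2n}$, and the $(A,\epsilon)$-solitons
are precompact in the pointed Gromov-Hausdorff topology.

\begin{defi}
A chart of size $r$ at $x\in M$ is a holomorphic embedding $\phi:\BB_r\to M$
such that $\phi(0)=x$ and $\phi^*g$ satisfies (\ref{equiv}). The holomorphic
radius $\rho(x)$ is the supremum of the sizes of the charts at $x$.
\end{defi}

The function $\rho$ scales like a distance. It is finite, and it has a positive
lower bound on each fixed $M$.

Let $(M_i,J_i,g^i,p_i)$ be $(A,\epsilon_i)$-solitons which converge to $(Y,d,p)$
in the pointed Gromov-Hausdorff topology, with $\epsilon_i\to0$ and
$\lambda_i\to\lambda$. Normalize $\theta_i(p_i)=0$. Let $U\subset Y$ be the set
of limits of sequences $y_i\in M_i$ with $\liminf\rho(y_i)>0$.

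\begin{lem}\label{glue}
The set $U$ is open. It carries a complex structure $J$ and a smooth
K\"ahler-Ricci soliton $(g,\theta)$ with constant $\lambda$, which locally
induces $d$. Along a subsequence, for every open $U'\Subset U$ there are
embeddings $\Phi_i:U'\to M_i$ with the following properties.

i) For $y\in U'$, we have $y_i\to y$ if and only if $\Phi_i^{-1}(y_i)$ is defined
for large $i$ and tends to $y$.

ii) $\Phi_i^*g^i\to g$ and $\Phi_i^*\theta_i\to\theta$ in $C^0$, and
$\Phi_i^*J_i\to J$ in $C^\infty$.

iii) If loops $\gamma_i$ converge in $C^1$ to a loop $\gamma\subset U'$, then the
holonomy of $H_i$ along $\Phi_i(\gamma_i)$ tends to the holonomy of $H$ along
$\gamma$.
\end{lem}

\begin{proof}
Let $\phi_i$ be charts of size $r$ at $y_i\to y$. By (\ref{equiv}), the image of
a Euclidean ball of radius $t$ in $\BB_r$ contains the geodesic ball of radius
$t/2$ about the image of its center. So $\rho\ge r/2$ on $B_{y_i}(r/4)$, and $U$
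contains $B_y(r/4)$. Also, minimal geodesics between points of
$\phi_i(\BB_{r/10})$ stay in $\phi_i(\BB_{r/2})$. By Proposition \ref{local},
the metrics $\phi_i^*g^i$ subconverge locally uniformly to a smooth soliton. It
follows that the $\phi_i$ subconverge to a map $\phi:\BB_{r/10}\to U$, which is
an isometry from the distance of this soliton onto an open set containing
$B_y(r/20)$.

Cover $U$ by countably many such balls and take a diagonal subsequence. The
transition maps $(\phi_i')^{-1}\circ\phi_i$ are holomorphic and converge locally
uniformly, hence smoothly. So the limit charts form a holomorphic atlas, and the
local solitons agree on overlaps.

The local embeddings $\phi_i\circ\phi^{-1}$ agree on overlaps up to errors which
tend to zero in $C^\infty$. We merge finitely many of them, one chart at a time,
by interpolating in coordinates with a cut-off function, as in the proof of the
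Cheeger-Gromov theorem \cite[Chapter 11]{Pe}. This gives maps $\Phi_i$ on a
neighborhood of $\overline{U'}$ such that
$\phi_i^{-1}\circ\Phi_i\circ\phi\to\mathrm{id}$ in $C^\infty_{loc}$ in every
chart. They are injective on balls of a fixed small radius and change distances
by $o(1)$, so they are embeddings. Properties i) and ii) are now read off in the
charts. The holonomy in iii) is a finite product of Jacobians of transition maps
and of terms $\exp(-\int\partial\psi_i)$, taken over arcs inside charts. Each
factor converges.
\end{proof}

The following is an analogue of Anderson's theorem \cite{An}.

\begin{theo}\label{radius}
There is $\delta=\delta(n,A)>0$ with the following property. If $(M,g)$ is an
$(A,\delta)$-soliton and
$$\vol B_x(r)\ge(1-\delta)c_nr^{2n}\quad\text{for some }r\le\delta,$$
then $\rho(x)\ge\delta r$.
\end{theo}

\begin{proof}
Suppose that $(M_i,g^i,x_i,r_i)$ are counterexamples with $\delta_i\to0$. Put
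$R_i=\sqrt{\delta_i}\,r_i$, and $\sigma=R_i-d(x_i,\cdot)$ on $B_{x_i}(R_i)$. The
infimum of $\rho/\sigma$ on this ball is positive and less than
$\sqrt{\delta_i}$. Choose $y_i$ where $\rho/\sigma$ is at most twice its infimum,
and put $\rho_i=\rho(y_i)$. Then
$$\rho_i\le2\sqrt{\delta_i}\,\sigma(y_i)\le2\delta_ir_i,\qquad
\rho\ge\rho_i/4~\text{ on }B_{y_i}(\sigma(y_i)/2).$$
Since $B_{y_i}(r_i+R_i)\supset B_{x_i}(r_i)$, (\ref{volume}) gives
\begin{align}\label{ratio}
\frac{\vol B_{y_i}(t)}{c_nt^{2n}}\ge
\frac{e^{-6Ar_i}(1-\delta_i)}{(1+\sqrt{\delta_i})^{2n}}=1-o(1),
\quad\forall~t\le r_i .
\end{align}

Now replace $g^i$ by $\rho_i^{-2}g^i$. Then $\rho(y_i)=1$, and $\rho\ge1/4$ on
balls about $y_i$ whose radii tend to infinity. Moreover $\lambda_i$,
$\sup|\nabla\theta_i|$ and $\sup|\zeta_i|$ tend to zero. By Lemma \ref{glue}, a
pointed limit $(Y,y)$ of $(M_i,y_i)$ is a complete Ricci-flat K\"ahler manifold.
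By (\ref{ratio}) and the $C^0$-convergence, $\vol B_y(t)\ge c_nt^{2n}$ for all
$t$. So $Y$ is Euclidean, by the equality case of Bishop's inequality. Its
complex structure is parallel, hence $(Y,y)=(\CC^n,0)$.

Use $\Phi_i$ to regard $g^i$ and $J_i$ as structures on $\BB_5$. Then $y_i\to0$,
$g^i\to g_E$ uniformly, and $J_i$ converges smoothly to the standard complex
structure. The forms $\omega_i'=\sqrt{-1}\,\partial_i\bar\partial_i|z|^2$, taken
with respect to $J_i$, converge smoothly to a flat K\"ahler form. So for large
$i$ the manifold $(\BB_4,J_i)$ is Stein, $\omega_i'$ is K\"ahler, and
$$\sqrt{-1}\,\partial_i\bar\partial_i|z|^2+\Ric(\omega_i')\ge\tfrac12\omega_i'.$$
H\"ormander's $L^2$-estimate \cite{De}, for the metric $\omega_i'$ and the weight
$e^{-|z|^2}$, gives functions $v_i^a$ with
$$\bar\partial_iv_i^a=\bar\partial_iz^a,\qquad
\|v_i^a\|_{L^2(\BB_4)}\le C\|\bar\partial_iz^a\|_{L^2(\BB_4)}.$$
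Since $\bar\partial_iz^a\to0$ smoothly, interior elliptic estimates show that
$v_i^a\to0$ in $C^1(\overline{\BB}_3)$. Thus the $J_i$-holomorphic maps
$w_i=z-v_i$, translated so that $w_i(y_i)=0$, tend to the identity in
$C^1(\overline{\BB}_3)$. For large $i$, the restriction of $w_i^{-1}$ to $\BB_2$
is a chart of size $2$ at $y_i$. This contradicts $\rho(y_i)=1$.
\end{proof}

\section{Structure of the limit spaces}

In this section we fix a sequence $(M_i,g^i)$ of $(A,\epsilon_i)$-solitons with
\begin{align}\label{noncollapse}
\epsilon_i\to0,\qquad\vol B_x(1)\ge v>0,\quad\forall~x\in M_i .
\end{align}
By a \emph{limit space} we mean a pointed Gromov-Hausdorff limit of
$(M_i,r_i^{-2}g^i,p_i)$ along a subsequence, where $0<r_i\le1$. We may assume
that the rescaled constants $\lambda_i$ converge. By a diagonal argument, a
tangent cone of a limit space is again a limit space, with $r_i\to0$. A point is
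\emph{regular} if $\RR^{2n}$ is a tangent cone at that point.

We recall three basic facts of the Cheeger-Colding theory \cite{CC}: volume
convergence, the cone structure and the stratification. Their Bakry-\'Emery
versions are proved in \cite{WZ1}, and need only (\ref{noncollapse}),
$\Ric(g)-\hess\theta\ge0$ and $|\nabla\theta|\le A$.

\begin{theo}[\cite{CC}, \cite{WZ1}]\label{cc}
Let $Y$ be a limit space.

a) If $y_i\to y$ and $y$ is regular, then for every $\delta>0$ there is
$r\in(0,\delta)$ such that $\vol B_{y_i}(r)\ge(1-\delta)c_nr^{2n}$ for large $i$.

b) A tangent cone of $Y$ is either $\RR^{2n}$, or $\RR^k\times C(Z)$ with $k<2n$,
where $C(Z)$ is the metric cone over a nonempty compact length space of diameter
less than $\pi$.

c) The set of points where no tangent cone splits off $\RR^{k+1}$ has Hausdorff
dimension at most $k$.
\end{theo}

\begin{lem}\label{regular}
The regular set of a limit space is the set $U$ of Lemma \ref{glue}.
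\end{lem}

\begin{proof}
Regular points lie in $U$ by Theorem \ref{cc} a) and Theorem \ref{radius}.
Conversely, $U$ is locally isometric to a smooth Riemannian manifold of
dimension $2n$.
\end{proof}

This settles the smoothness of the regular set. For the singular set one could
now quote \cite{WZ1}, as is done in \cite{WZ2}. However, Lemma \ref{glue} allows
a short direct version of the slicing argument of \cite{CCT}.

\begin{lem}\label{cone}
Let $\RR^k\times C(Z)$ be a tangent cone as in Theorem \ref{cc} b). If all
points off its axis $\RR^k\times\{\text{vertex}\}$ are regular, then $k\le2n-4$.
\end{lem}

\begin{proof}
Let $u$ be the projection to $\RR^k$, and $t$ the distance from the axis. Denote
by $(M_i,g^i,p_i)$ the rescaled manifolds converging to the cone, with $p_i$
tending to the origin. Then $\lambda_i\to0$ and $\sup|\nabla\theta_i|\to0$. By
Lemmas \ref{glue} and \ref{regular}, $\{t>0\}$ is a Ricci-flat K\"ahler manifold.
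So $Z$ is a closed connected oriented manifold of dimension $2n-k-1$, and $C(Z)$
is Ricci-flat. If $\dim Z=2$, then $Z$ is the unit sphere, whose diameter is
$\pi$. It remains to exclude that $Z$ is a point, or a circle of length
$2\pi\beta$ with $0<\beta<1$.

Let $T=\{|u|\le2,\ 1\le t\le3\}$, and let $\Phi_i$ be defined near $T$. There are
smooth, uniformly Lipschitz maps $(u_i,t_i):B_{p_i}(5)\to\RR^k\times\RR$ which
converge uniformly to $(u,t)$ and equal $(u,t)\circ\Phi_i^{-1}$ on $\Phi_i(T)$.
Indeed, let $F$ be a component of $(u,t)$. Take $\min_q(F(q)+d(q_i,\cdot))$ over
a sufficiently fine finite net of points $q=\lim q_i$, smooth it, and patch it to
$F\circ\Phi_i^{-1}$ with a cut-off function transplanted by $\Phi_i$.

For a regular value $c$ of $u_i$ with $|c|<1$, put
$\Sigma_c=\{u_i=c,\ t_i\le2\}$. For large $i$ this set lies in $B_{p_i}(3)$, and
by Lemma \ref{glue} i) its points with $t_i\ge3/2$ lie in $\Phi_i(T)$. So
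$\Sigma_c$ is a compact oriented manifold of dimension $2n-k$, and
$$\partial\Sigma_c=\Phi_i(\gamma_c),\quad\text{where }
\gamma_c=\{u=c,\ t=2\}\cong Z .$$
The boundary of a compact $1$-manifold is never a single point. Hence $Z$ is a
circle.

By Sard's theorem, the coarea formula and the upper volume bound, we can choose
regular values $c_i$ such that the surfaces $\Sigma_{c_i}$ have bounded area. We
may assume that $c_i\to c$. The curvature form of $H_i$ is $\lambda_i\omega_i$,
so its holonomy along $\partial\Sigma_{c_i}$ is
$$\exp\Big(\pm\sqrt{-1}\,\lambda_i\int_{\Sigma_{c_i}}\omega_i\Big)
\longrightarrow1 .$$
The limit function $\theta$ is constant. So by Lemma \ref{glue} iii), the
Levi-Civita holonomy of the cone along $\gamma_c$ has complex determinant $1$.
But this holonomy rotates a real $2$-plane through the angle $2\pi\beta$ and
fixes its orthogonal complement. As it commutes with $J$, that plane is a complex
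line, and the determinant is $e^{\pm2\pi\sqrt{-1}\beta}\ne1$. This is a
contradiction.
\end{proof}

\begin{theo}\label{structure}
The regular set of every limit space is open, and is a smooth K\"ahler-Ricci
soliton as in Lemma \ref{glue}. Its complement has Hausdorff dimension at most
$2n-4$.
\end{theo}

\begin{proof}
The first statement follows from Lemmas \ref{glue} and \ref{regular}. For the
second, suppose that some limit space has a singular point. Among all tangent
cones of all limit spaces, other than $\RR^{2n}$, choose one,
$\RR^k\times C(Z)$, with $k$ largest. At a point off its axis, every tangent cone
splits off $\RR^{k+1}$, and is therefore $\RR^{2n}$. By Lemma \ref{cone},
$k\le2n-4$. So no tangent cone at a singular point splits off $\RR^{2n-3}$, and
Theorem \ref{cc} c) applies.
\end{proof}

\section{Almost K\"ahler-Ricci solitons}

In this section we apply Theorem \ref{structure} to the continuity path. We first
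recall the notion used in \cite{WZ1}, \cite{WZ2}, with the sign of the vector
field chosen to match (\ref{continuity}) below.

\begin{defi}\label{weak}
Let $(M_i,J_i)$ be Fano manifolds with reductive holomorphic vector fields $X_i$.
K\"ahler metrics $g^i$ with $\omega_i\in2\pi c_1(M_i)$ are weak almost
K\"ahler-Ricci solitons if $L_{X_i}\omega_i$ is real and, for some constants
$\Lambda$ and $A$,
\begin{align*}
&i)~\Ric(\omega_i)-L_{X_i}\omega_i\ge-\Lambda^2\omega_i;\\
&ii)~|X_i|_{g^i}\le A;\\
&iii)~\|\Ric(\omega_i)-\omega_i-L_{X_i}\omega_i\|_{L^1(M_i,g^i)}\to0 .
\end{align*}
\end{defi}

Let $(M,J)$ be a Fano manifold with a reductive holomorphic vector field $X$. All
metrics and potentials below are invariant under $\operatorname{Im}X$. Fix a
K\"ahler form $\omega_*\in2\pi c_1(M)$. For
$\omega_\varphi=\omega_*+\ddb\varphi$, let $h_\varphi$ be the Ricci potential,
and let $\theta_\varphi=\theta_0+X(\varphi)$ be the real potential of $X$. Thus
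$i_X\omega_\varphi=\sqrt{-1}\,\bar\partial\theta_\varphi$ and
$L_X\omega_\varphi=\ddb\theta_\varphi$. Put
$P=g_\varphi^{a\bar b}\partial_a\partial_{\bar b}+X$. Up to a positive factor,
the modified K-energy $\mu$ and the functional $I-J$ of Tian and Zhu \cite{TZ1},
\cite{TZ2} vanish at $\varphi=0$ and have the variations
\begin{align*}
\dot\mu&=-\int_M\dot\varphi\,P(h_\varphi-\theta_\varphi)\,
e^{\theta_\varphi}\omega_\varphi^n,\\
(I-J)^{\cdot}&=-\int_M\dot\varphi\,P\varphi\;e^{\theta_\varphi}\omega_\varphi^n .
\end{align*}
The continuity path consists of the solutions $\omega_s=\omega_{\varphi_s}$ of
\begin{align}\label{continuity}
\Ric(\omega_s)=s\omega_s+(1-s)\omega_*+L_X\omega_s .
\end{align}
Writing $\theta_s=\theta_{\varphi_s}$, this is the same as
\begin{align}\label{potential}
\Ric(\omega_s)=\omega_s+\ddb\big(\theta_s-(1-s)\varphi_s\big).
\end{align}
We need the following known facts. The existence and a) come from \cite{TZ1},
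\cite{TZ2}, the estimate b) from \cite{Ma}, \cite{CTZ}, and c) from \cite{Ma},
\cite[Section 6]{WZ1}.

\begin{prop}\label{path}
If $\mu$ is bounded below, then (\ref{continuity}) has a smooth family of
solutions $g^s$ for $\frac12\le s<1$. With $C$ independent of $s$:

a) $E(s)=(I-J)(\varphi_s)$ is nondecreasing, and
$\frac{d}{ds}\mu(\varphi_s)=-(1-s)E'(s)$;

b) $\osc\varphi_s\le C(1+E(s))$;

c) $|X|_{g^s}\le C$ and $\operatorname{diam}(M,g^s)\le C$.
\end{prop}

The next lemma is also observed in \cite{WZ2}. For $X=0$ the argument goes back
to Bando \cite{Ba}.

\begin{lem}\label{small}
If $\mu$ is bounded below, then $(1-s)\osc\varphi_s\to0$ as $s\to1$.
\end{lem}

\begin{proof}
By a), $\mu(\varphi_s)$ decreases to a finite limit $\mu_1$. For $t<s<1$,
$$(1-s)\big(E(s)-E(t)\big)\le\int_t^s(1-\tau)E'(\tau)\,d\tau
\le\mu(\varphi_t)-\mu_1 .$$
Letting $s\to1$ and then $t\to1$, we get $(1-s)E(s)\to0$. Now apply b).
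\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence $s_i\to1$. By (\ref{continuity}),
$\Ric(\omega_s)-L_X\omega_s>0$, and
$$\Ric(\omega_s)-\omega_s-L_X\omega_s=(1-s)(\omega_*-\omega_s).$$
The norm of a positive $(1,1)$-form is at most its trace. So the $L^1$-norm of
the right side is at most
$$C(1-s)\int_M(\omega_*+\omega_s)\wedge\omega_s^{n-1}
=2C(1-s)\int_M\omega_*^n\longrightarrow0 .$$
Together with Proposition \ref{path} c), this shows that the $g^{s_i}$ are weak
almost K\"ahler-Ricci solitons.

Next we check Definition \ref{def}, with
$$\theta=\theta_s,\qquad\lambda=1,\qquad\zeta=(1-s)(\sup\varphi_s-\varphi_s).$$
Since $\nabla\theta_s=X+\overline X$, condition i) follows from Proposition
\ref{path} c). Since $X$ is holomorphic, $\hess\theta_s$ is the symmetric tensor
associated with $L_X\omega_s$, and ii) follows from (\ref{continuity}). Condition
iii) is (\ref{potential}), with $\epsilon=(1-s)\osc\varphi_s$. This tends to zero
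by Lemma \ref{small}.

Finally, the volume of $(M,g^s)$ is constant and its diameter is bounded. So
(\ref{volume}) gives (\ref{noncollapse}), and a subsequence of $(M,g^{s_i})$
converges to a compact length space $Y$. By Theorem \ref{structure}, the regular
set of $Y$ is open and carries a smooth soliton $(g_\infty,\theta_\infty)$ with
constant $1$, and the singular set has Hausdorff dimension at most $2n-4$. Taking
$X_\infty=\nabla^{1,0}\theta_\infty$ completes the proof.
\end{proof}

\begin{rem}
In \cite{WZ2}, Theorem \ref{main} is deduced from a convergence criterion for
weak almost K\"ahler-Ricci solitons whose K\"ahler-Ricci flows satisfy two further
estimates. We do not reprove that criterion. Its role is played here by Theorem
\ref{structure}, which assumes instead that $\zeta$ is uniformly small and makes
no reference to a flow.
\end{rem}

\begin{thebibliography}{WZ2}

\bibitem[An]{An} Anderson, M., Convergence and rigidity of manifolds under Ricci
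curvature bounds, Invent. Math. 102 (1990), 429-445.

\bibitem[Ba]{Ba} Bando, S., The K-energy map, almost Einstein K\"ahler metrics
and an inequality of the Miyaoka-Yau type, Tohoku Math. J. 39 (1987), 231-235.

\bibitem[CC]{CC} Cheeger, J. and Colding, T., On the structure of spaces with
Ricci curvature bounded below I, J. Differential Geom. 46 (1997), 406-480.

\bibitem[CCT]{CCT} Cheeger, J., Colding, T. and Tian, G., On the singularities of
spaces with bounded Ricci curvature, Geom. Funct. Anal. 12 (2002), 873-914.

\bibitem[CDS]{CDS} Chen, X., Donaldson, S. and Sun, S., K\"ahler-Einstein metrics
on Fano manifolds III, J. Amer. Math. Soc. 28 (2015), 235-278.

\bibitem[CTZ]{CTZ} Cao, H., Tian, G. and Zhu, X.H., K\"ahler-Ricci solitons on
compact complex manifolds with $c_1(M)>0$, Geom. Funct. Anal. 15 (2005), 697-719.

\bibitem[De]{De} Demailly, J.-P., Estimations $L^2$ pour l'op\'erateur
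$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982),
457-511.

\bibitem[DS]{DS} Datar, V. and Sz\'ekelyhidi, G., K\"ahler-Einstein metrics along
the smooth continuity method, Geom. Funct. Anal. 26 (2016), 975-1010.

\bibitem[GT]{GT} Gilbarg, D. and Trudinger, N., Elliptic partial differential
equations of second order, 2nd ed., Springer, 1983.

\bibitem[LS]{LS} Liu, G. and Sz\'ekelyhidi, G., Gromov-Hausdorff limits of
K\"ahler manifolds with Ricci curvature bounded below, Geom. Funct. Anal. 32
(2022), 236-279.

\bibitem[Ma]{Ma} Mabuchi, T., Multiplier Hermitian structures on K\"ahler
manifolds, Nagoya Math. J. 170 (2003), 73-115.

\bibitem[Pe]{Pe} Petersen, P., Riemannian geometry, 3rd ed., Springer, 2016.

\bibitem[Sz]{Sz} Sz\'ekelyhidi, G., The partial $C^0$-estimate along the
continuity method, J. Amer. Math. Soc. 29 (2016), 537-560.

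\bibitem[TW]{TW} Tian, G. and Wang, B., On the structure of almost Einstein
manifolds, J. Amer. Math. Soc. 28 (2015), 1169-1209.

\bibitem[TZ1]{TZ1} Tian, G. and Zhu, X.H., Uniqueness of K\"ahler-Ricci solitons,
Acta Math. 184 (2000), 271-305.

\bibitem[TZ2]{TZ2} Tian, G. and Zhu, X.H., A new holomorphic invariant and
uniqueness of K\"ahler-Ricci solitons, Comment. Math. Helv. 77 (2002), 297-325.

\bibitem[WW]{WW} Wei, G. and Wylie, W., Comparison geometry for the Bakry-Emery
Ricci tensor, J. Differential Geom. 83 (2009), 377-405.

\bibitem[WZ1]{WZ1} Wang, F. and Zhu, X.H., The structure of spaces with
Bakry-\'Emery Ricci curvature bounded below, J. Reine Angew. Math. 757 (2019),
1-50; arXiv:1304.4490.

\bibitem[WZ2]{WZ2} Wang, F. and Zhu, X.H., Fano manifolds with weak almost
K\"ahler-Ricci solitons, arXiv:1307.8226.

\end{thebibliography}
\end{document}
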